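\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}_+(2,\mathbb{R})}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Ends}{Ends}

\title[Veech groups from planes and cones]{Veech groups of infinite genus surfaces from planes and cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ram\'irez Maluendas and Valdez realised every countable subgroup of $\GL$ with no contracting element as the Veech group of tame translation surfaces of infinitely many topological types. We give a short proof of this theorem and of its companion for uncountable groups. One flat cone, slit along two rays, provides both tameness and the upper bound on the Veech group. The space of ends is read off a graph.
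\end{abstract}

\maketitle

\section*{Introduction}

The \emph{Veech group} $\Gamma(S)<\GL$ of a translation surface $S$ consists of the derivatives of its orientation-preserving affine homeomorphisms. The surface is \emph{tame} if each point of its metric completion is either regular or a cone point, of finite or infinite angle. A matrix $g$ is \emph{contracting} if its operator norm satisfies $\|g\|<1$. Put
\[
P=\left\{\begin{pmatrix}1&t\\0&s\end{pmatrix}: t\in\R,\ s>0\right\},
\qquad P'=P\cup(-P).
\]
Przytycki, Schmith\"usen and Valdez \cite{PSV} showed that the Veech group of a tame surface is countable without contracting elements, or conjugate to $P$ or $P'$, or equal to $\GL$. They realised all these groups, except the last, on the one-ended surface of infinite genus.

Ram\'irez Maluendas and Valdez asked on which other surfaces this can be done. The next two statements collect their four main theorems. We write $2^\omega$ for the Cantor set $\{0,1\}^{\N}$.

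\begin{theorem}[\cite{RV}]\label{T:uncountable}
For every non-empty closed $X\subset 2^\omega$, each of $P$ and $P'$ is the Veech group of a tame translation surface with no planar ends and with space of ends homeomorphic to $X$.
\end{theorem}

\begin{theorem}[\cite{RV}]\label{T:countable}
Let $X$ be a closed subset of the Cantor set of one of these kinds:
\begin{enumerate}
\item $X=2^\omega$;
\item $X$ is countable, with characteristic system $(k,1)$ for some $k\geq0$;
\item $X=B\sqcup U$, where $B$ is a Cantor set, $U$ is countable and discrete, and $\partial U$ is a single point.
\end{enumerate}
Then every countable $G<\GL$ without contracting elements is the Veech group of a tame translation surface with no planar ends and with space of ends homeomorphic to $X$.
\end{theorem}

The purpose of this note is to give a simpler proof of both. The three cases of Theorem \ref{T:countable} follow, in a few lines each, from one more general statement.

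\begin{theorem}\label{T:general}
Let $G<\GL$ be countable and without contracting elements, let $X\subset2^\omega$ be closed, and let $x_0\in X$. There is a complete, hence tame, translation surface $S$ with cone angles $4\pi$ and $6\pi$ such that $\Gamma(S)=G$, no end of $S$ is planar, and $\Ends(S)$ is homeomorphic to the one-point compactification of $G\times(X\setminus\{x_0\})$, where $G$ is given the discrete topology.
\end{theorem}

Our general plan is that of \cite{PSV}: affine copies of one surface, indexed by $G$, are glued along slits, and each gluing is repeated infinitely often so that ends merge. From that paper we also take the idea of obtaining tameness by forcing paths to travel in two independent directions, the use of a point of angle $6\pi$ to exclude unwanted affine maps, and the horizontal slits that give $P$ and $P'$. The idea of prescribing the ends by a tree-like arrangement of slit planes comes from \cite{RV}. We simplify the argument in two places.

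\emph{Geometry.} The tame constructions in \cite{PSV,RV,Ram} use two auxiliary surfaces, each produced by its own gluings: a buffer surface for tameness and a decorated surface for rigidity. We replace both by a bare cone of angle $6\pi$ with slits on two rays. A path from one ray to the other has to pass around or through the apex, and this gives tameness. The two rays carry the only saddle connections at the apex, and this gives rigidity.

\emph{Topology.} In \cite{RV} a subtree of the binary tree is decomposed into rays, and a one-ended surface is assigned to each ray. The ends are then followed through two rounds of gluing, and their topology is determined separately in each case of Theorem \ref{T:countable}. We perform all gluings at once, and a single lemma, which extends the one-endedness criterion \cite[Lemma 4.3]{PSV}, computes the ends together with their topology. Our tree just joins each term of a dense sequence in $X$ to a nearest earlier term.

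Artigiani, Randecker, Sadanand, Valdez and Weitze-Schmith\"usen \cite{ARSVW}, adapting work of Aougab, Patel and Vlamis \cite{APV}, have since realised all countable subgroups of $\GL$ on infinite genus surfaces with self-similar space of ends. Their theorem allows contracting elements and does not assert tameness, which is part of Theorem \ref{T:countable}. No result of the papers mentioned so far is used in our proofs.

\begin{remark}
Theorem \ref{T:countable} needs some hypothesis on $X$. By \cite[Theorem 1.1]{ARSVW}, a translation surface of infinite type with no planar ends, whose space of ends is not self-similar, has a virtually cyclic (possibly finite) isometry group. Its Veech group therefore contains no group of rotations isomorphic to $\Z^2$.
\end{remark}

\textbf{Reader's guide.} In \S\ref{S:prelim} we define the tree and prove two lemmas on glued surfaces, one about ends and one about completeness. Theorem \ref{T:uncountable} is proved in \S\ref{S:uncountable}. In \S\ref{S:main} we introduce the cone and prove Theorems \ref{T:general} and \ref{T:countable}.

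\section{Preliminaries}\label{S:prelim}

\subsection{Spaces of ends}
Surfaces are connected, oriented and without boundary. The space of ends of $S$ is the inverse limit of discrete sets
\[
\Ends(S)=\varprojlim_K\pi_0(S\setminus K),
\]
over the compact subsets $K$ of $S$. An end is \emph{planar} if one of the components defining it has genus zero. A non-compact surface with no planar ends has infinite genus and is determined up to homeomorphism by its space of ends \cite{Ric}. So case (1) of Theorem \ref{T:countable} concerns the blooming Cantor tree.

We identify inverse limits by the following standard fact.
\begin{itemize}
\item[$(*)$] Let $Z$ be compact Hausdorff, and let $\mathcal P_1,\mathcal P_2,\dots$ be finite partitions of $Z$ into non-empty clopen sets, each refining the previous one, which together separate points. Then $Z\cong\varprojlim\mathcal P_k$.
\end{itemize}
Indeed, the natural map is continuous and injective, and it is onto by compactness.

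\subsection{Countable compact spaces}\label{SS:CB}
The Cantor--Bendixson derivative of a space $X$ is its set of non-isolated points. We write $X^{(k)}$ for the $k$-th iterate, with $X^{(0)}=X$. A countable compact Hausdorff space has \emph{characteristic system} $(k,1)$ if $X^{(k)}$ is a single point. By a theorem of Mazurkiewicz and Sierpi\'nski \cite{MS}, any two such spaces with the same $k$ are homeomorphic.

\subsection{The tree of a dense sequence}
Let $\Lambda$ be a connected countable graph. Loops, parallel edges and infinite degrees are allowed. For a finite set $F$ of edges, let $\Lambda-F$ be the graph obtained by deleting them and keeping all vertices. Define
\[
\cE(\Lambda)=\varprojlim_F\pi_0(\Lambda-F).
\]
Call an edge \emph{redundant} if it is a loop, or one of infinitely many edges with the same endpoints. Deleting finitely many redundant edges disconnects nothing. Hence $\cE(\Lambda)$ can be computed along any increasing sequence of finite sets that exhausts the non-redundant edges.

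\begin{construction}[The graph $T_X$]\label{C:tree}
Let $X\subset2^\omega$ be closed and $x_0\in X$. Choose a finite or infinite sequence $x_0,x_1,\dots$ of distinct points that is dense in $X$. These are the vertices of $T_X$. For $n\geq1$, join $x_n$ by an edge to one point among $x_0,\dots,x_{n-1}$ that shares the longest initial word with it. We call this point the \emph{parent} of $x_n$. Finally, attach a countably infinite set of loops to each vertex of the resulting tree.
\end{construction}

Partition $X$ according to the first $k$ digits, and call the non-empty parts \emph{$k$-cells}. By density each $k$-cell contains a vertex. Let $F_k$ be the set of edges joining different $k$-cells. The sets $F_k$ increase and exhaust the edges that are not loops.

\begin{lemma}\label{L:tree}
The set $F_k$ is finite, and two vertices lie in the same component of $T_X-F_k$ if and only if they lie in the same $k$-cell. Consequently $\cE(T_X)\cong X$.
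\end{lemma}

\begin{proof}
If $x_n$ is not the first vertex in its $k$-cell, then its parent lies in that cell too. So every vertex is connected, within its cell, to the first vertex of the cell. Moreover, every edge of $F_k$ joins one of these finitely many first vertices to its parent. The last assertion follows from $(*)$.
\end{proof}

\subsection{Translation surfaces}
Cone points of finite angle are regarded as points of the surface. Our surfaces have no other singularities, so they are tame as soon as they are complete. A \emph{saddle connection} is a straight segment between cone points with no cone point in its interior. The \emph{holonomy} of an oriented segment is its displacement vector in the charts. An affine homeomorphism $f$ preserves cone angles, permutes the saddle connections, and acts on holonomies by its derivative $Df$.

For $g\in\GL$, let $g\cdot S$ be the surface $S$ with all charts postcomposed by $g$. Passing from $S$ to $g\cdot S$ applies $g$ to holonomies and multiplies lengths by at least $1/\|g^{-1}\|$. We write $e_1,e_2$ for the standard basis of $\R^2$, and $C$ for the threefold cyclic cover of $\R^2$ branched at the origin. It is a cone of angle $6\pi$.

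\subsection{Gluing sheets along marks}
A \emph{sheet} is a copy of $g\cdot\R^2$ or of $g\cdot C$, for some $g\in\GL$. Every sheet is homeomorphic to the plane. A \emph{mark} is a compact oriented straight segment in a sheet that avoids the apex, if there is one.

\begin{construction}[Gluing]\label{C:glue}
Take countably many sheets. In each sheet take a family of marks whose mutual distances have a positive lower bound, which may depend on the sheet. Suppose that all the marks are matched in pairs of equal holonomy. The \emph{gluing graph} $\Lambda$ has a vertex for each sheet and an edge for each pair, and we assume that it is connected. Cut along all marks, and glue the left side of each mark to the right side of its partner by a translation. The result is a translation surface $S$.
\end{construction}

Each pair of marks becomes a simple closed curve in $S$, its \emph{seam}, which carries two cone points of angle $4\pi$. The only other cone points are the apexes. For a sheet $\Sigma$, let $\Sigma^\circ$ be the complement of its marks. Then $S$ is the disjoint union of the seams and the open sets $\Sigma^\circ$.

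A bounded subset of $\Sigma$ meets finitely many marks, so its intersection with $\Sigma^\circ$ is relatively compact in $S$. Conversely, a compact subset of $S$ meets finitely many seams and finitely many $\Sigma^\circ$, the latter in bounded sets, because this holds for a small neighbourhood of any point.

\begin{lemma}\label{L:ends}
We have $\Ends(S)\cong\cE(\Lambda)$. If every vertex of $\Lambda$ meets infinitely many redundant edges, then $S$ has no planar ends.
\end{lemma}

\begin{proof}
Every bounded subset of a sheet lies in a closed topological disc whose boundary misses the marks. To find one, take a large round disc about the origin or apex, add the finitely many marks that meet it, and thicken slightly.

Choose such discs $D_\Sigma$ in finitely many sheets, and put $D_\Sigma=\emptyset$ in the others. Let $F$ be the finite set of edges having at least one mark in a chosen disc. Let $K\subset S$ be the union of the sets $D_\Sigma\cap\Sigma^\circ$ and the seams of $F$. It is compact. Its complement consists of the sets $\Sigma^\circ\setminus D_\Sigma$, one for each vertex, and the seams of the edges outside $F$. Each $\Sigma^\circ\setminus D_\Sigma$ is connected, being a plane minus a locally finite disjoint family of segments and at most one disc. Each remaining seam joins exactly the sets that correspond to the endpoints of its edge. This gives a bijection
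\[
\pi_0(S\setminus K)\cong\pi_0(\Lambda-F),
\]
compatible with enlarging the discs. As the discs exhaust all sheets, $K$ eventually contains any given compact set and $F$ any given edge. The first assertion follows.

Under the extra hypothesis, every component of $S\setminus K$ contains the seam of a redundant edge. By the same description, this simple closed curve does not separate the component. So the component has positive genus.
\end{proof}

A \emph{step} is a path in a sheet from one mark to a different mark. A \emph{chain} is an infinite sequence of steps, each starting on the mark where the previous one ended or on the partner of that mark.

\begin{lemma}\label{L:complete}
If every chain has infinite total length, then $S$ is complete.
\end{lemma}

\begin{proof}
Suppose that some Cauchy sequence does not converge. Joining the terms of a subsequence, we get a path $\gamma\colon[0,\infty)\to S$ of finite length. It eventually stays outside any given compact set, since an accumulation point would be a limit of the sequence. No tail of $\gamma$ lies in a single $\Sigma^\circ$, for it would be bounded there. Hence $\gamma$ meets seams at arbitrarily late times, and it eventually leaves each seam for good. Its successive passages from one seam to a different seam form a chain of finite total length.
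\end{proof}

\section{Proof of Theorem \ref{T:uncountable}}\label{S:uncountable}

\begin{construction}\label{C:P}
For each vertex $x$ of $T_X$ take a plane $E_x=\R^2$ with the marks
\[
I_n=[2n-\tfrac32,\,2n-\tfrac12]\times\{0\},\qquad n\geq1,
\]
all of holonomy $e_1$. Put these marks in bijection with the half-edges at $x$, and match the two marks belonging to each edge. Gluing gives a surface $S_P$ with gluing graph $T_X$.

To obtain $S_{P'}$, add the marks $-I_n$, again oriented to the right. Match $-I_n\subset E_x$ with $-I_m\subset E_y$ whenever $I_n\subset E_x$ is matched with $I_m\subset E_y$. This doubles each edge of the gluing graph, which does not change $\cE$.
\end{construction}

Every step has length at least $1$, so both surfaces are complete by Lemma \ref{L:complete}. By Lemmas \ref{L:tree} and \ref{L:ends}, both have space of ends $X$ and no planar ends.

An element of $P$ fixes the horizontal axis pointwise and preserves its two sides. Applied in all planes at once, it respects the gluings of both surfaces. Likewise $-\Id$ respects those of $S_{P'}$. Thus $P\subset\Gamma(S_P)$ and $P'\subset\Gamma(S_{P'})$.

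Conversely, a non-horizontal straight ray from a cone point enters an open half-plane without marks and stays there. So on both surfaces all saddle connections are horizontal, and they have length $1$. Any element $g$ of either Veech group therefore satisfies $ge_1=\pm e_1$, which means that $g\in P'$. This gives $\Gamma(S_{P'})=P'$.

On $S_P$, every ray leaving a cone point in direction $e_1$ hits a cone point. A ray leaving the left endpoint of $I_1$ in direction $-e_1$ does not. This rules out $ge_1=-e_1$, so $\Gamma(S_P)=P$. \qed

\section{Proof of the main results}\label{S:main}

\subsection{The marked cone}
Give $C$ polar coordinates $(r,\theta)$ with $\theta\in\R/6\pi\Z$, so that the covering map is $p(r,\theta)=(r\cos\theta,r\sin\theta)$. For $n\geq1$ draw the marks
\[
a_n=\{2n-1\leq r\leq 2n,\ \theta=0\},\qquad
b_n=\{2n-1\leq r\leq 2n,\ \theta=\tfrac{5\pi}{2}\},
\]
oriented away from the apex. Their holonomies are $e_1$ and $e_2$ respectively, and their mutual distances are at least $1$. The hypothesis on contracting elements enters only through the next lemma.

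\begin{lemma}\label{L:cone}
If $\|g\|\geq1$, then every path in $g\cdot C$ from a mark $a_m$ to a mark $b_n$ has length at least $1/\sqrt2$.
\end{lemma}

\begin{proof}
The length of such a path $\gamma$ is the Euclidean length of $g\circ p\circ\gamma$. The path starts inside the sector $\{r>0,\ |\theta|<\pi\}$ and ends outside it, so it meets the boundary of this sector. Hence $p\circ\gamma$ starts at a point $se_1$ with $s\geq1$ and visits a point $-te_1$ with $t\geq0$. The length is therefore at least $|ge_1|$. The same argument, applied to the reversed path and the sector $\{r>0,\ |\theta-5\pi/2|<\pi\}$, shows that it is at least $|ge_2|$. Finally, $|ge_1|^2+|ge_2|^2\geq\|g\|^2\geq1$.
\end{proof}

\subsection{Proof of Theorem \ref{T:general}}
We take one affine copy of $S_P$ for each element of $G$, and connect each ordered pair of copies by a cone.

\begin{construction}\label{C:main}
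Start with the marked planes $E_x$ that define $S_P$, and write $E=E_{x_0}$. For $h\in G$ and $n\geq1$ draw two more marks in $E$:
\[
a_{h,n}\ \text{ of holonomy } e_1,\qquad b_{h,n}\ \text{ of holonomy } h^{-1}e_2.
\]
Place these countably many segments one above another in $\R\times[1,\infty)$, with vertical gaps of size $1$. For each $h\in G$ take also a copy $C_h$ of the marked cone. In each of these planes and cones, distinct marks are at distance at least $1$.

The sheets of $S$ are the disjoint copies $g\cdot E_x$ and $g\cdot C_h$, for all $g,h\in G$ and all vertices $x$ of $T_X$. For all $g,h\in G$ and $n\geq 1$ we match:
\begin{enumerate}
\item the marks $I_n$ of the planes $g\cdot E_x$ among themselves, with $g$ fixed, as in $S_P$;
\item the mark $a_n$ of $g\cdot C_h$ with the mark $a_{h,n}$ of $g\cdot E$;
\item the mark $b_n$ of $g\cdot C_h$ with the mark $b_{h,n}$ of $gh\cdot E$.
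\end{enumerate}
Every mark is used exactly once. Partners have holonomy $ge_1$ in (1) and (2), and $ge_2=gh(h^{-1}e_2)$ in (3).

The gluing graph $\Lambda$ consists of a copy $gT_X$ of $T_X$ for each $g\in G$, together with the vertices $g\cdot C_h$. Such a vertex is joined by infinitely many edges to each of $g\cdot E$ and $gh\cdot E$. So $\Lambda$ is connected, and Construction \ref{C:glue} yields a translation surface $S$ with cone angles $4\pi$ and $6\pi$.
\end{construction}

\emph{The surface is complete.} Say that the marks in the planes $g\cdot E_x$, and their partners, have \emph{level} $g$. Every mark has exactly one level, which it shares with its partner. Suppose that some chain has finite total length.

A step changes level only if it crosses a cone between an $a$-mark and a $b$-mark. By Lemma \ref{L:cone} the chain has finitely many such steps, so its level is eventually a constant $g$. Steps in the planes $g\cdot E_x$ have length at least $1/\|g^{-1}\|$, so eventually all steps lie in cones. No two cones are glued to each other, so these steps all lie in the same cone. But the lengths of steps in one sheet have a positive lower bound, a contradiction. By Lemma \ref{L:complete}, $S$ is complete.

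\medskip
\emph{The Veech group is $G$.} Let $g'\in G$. The identity maps of the underlying sets,
\[
g\cdot E_x\to g'g\cdot E_x,\qquad g\cdot C_h\to g'g\cdot C_h,
\]
are affine with derivative $g'$, and they respect the gluings (1)--(3). Hence $G\subset\Gamma(S)$.

Conversely, the points of angle $6\pi$ in $S$ are exactly the apexes. A ray from the apex of $g\cdot C_h$ meets no mark unless $\theta=0$ or $\theta=5\pi/2$. So exactly two saddle connections leave this apex, and their holonomies are $ge_1$ and $ge_2$. An orientation-preserving affine homeomorphism $f$ of $S$ sends the apex of $\Id\cdot C_{\Id}$ to the apex of some $g\cdot C_h$. Then $g^{-1}Df$ permutes $\{e_1,e_2\}$ and has positive determinant. Therefore $Df=g\in G$.

\medskip
\emph{The ends.} Every vertex of $\Lambda$ meets infinitely many redundant edges. By Lemma \ref{L:ends}, $S$ has no planar ends and $\Ends(S)\cong\cE(\Lambda)$. Let
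\[
Z=\bigl(G\times(X\setminus\{x_0\})\bigr)\cup\{\infty\}
\]
be the one-point compactification, with $\infty$ isolated if the product is compact or empty. Label the vertex $g\cdot E_x$ by $(g,x)\in Z$ when $x\neq x_0$, and label all other vertices by $\infty$.

Exhaust $G$ by finite sets $G_1\subset G_2\subset\cdots$. Let $\mathcal P_k$ be the partition of $Z$ into the compact open sets $\{g\}\times A$, where $g\in G_k$ and $A$ is a $k$-cell not containing $x_0$, and the complement of their union. These partitions satisfy the hypotheses of $(*)$.

Let $F'_k$ be the union of the copies of $F_k$ in the graphs $gT_X$ with $g\in G_k$. These finite sets increase and exhaust the non-redundant edges of $\Lambda$. The vertices labelled $\infty$ remain connected to one another in $\Lambda-F'_k$. So by Lemma \ref{L:tree}, two vertices lie in the same component of $\Lambda-F'_k$ exactly when their labels lie in the same part of $\mathcal P_k$. Every part contains a label. Hence
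\[
\cE(\Lambda)=\varprojlim\pi_0(\Lambda-F'_k)\cong\varprojlim\mathcal P_k\cong Z,
\]
and Theorem \ref{T:general} is proved. \qed

\subsection{Proof of Theorem \ref{T:countable}}
By Theorem \ref{T:general}, it suffices to choose $x_0$ so that $Z\cong X$. This holds whenever $X\setminus\{x_0\}\cong\N\times Y$ for some space $Y$, a form of the radial symmetry of \cite{APV}. Indeed, $G\times\N\cong\N$, and $X$ is the one-point compactification of $X\setminus\{x_0\}$.

\smallskip
\emph{Case} (1). Take any $x_0$. Sorting the other points by the first digit at which they differ from $x_0$ gives $2^\omega\setminus\{x_0\}\cong\N\times2^\omega$.

\smallskip
\emph{Case} (2). Let $X^{(k)}=\{x_0\}$. The Cantor--Bendixson derivative commutes with restriction to open sets, so $Z^{(k)}\subset\{\infty\}$. Since $Z$ contains a copy of $X$ with $\infty$ in the place of $x_0$, equality holds. Thus the countable compact Hausdorff space $Z$ has characteristic system $(k,1)$, and $Z\cong X$ by \S\ref{SS:CB}.

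\smallskip
\emph{Case} (3). Let $\partial U=\{x_0\}$. The set $U=X\setminus B$ is open in $X$. Hence $x_0\in B$, and $U$ is infinite and clopen in $X\setminus\{x_0\}$. By case (1),
\[
X\setminus\{x_0\}=(B\setminus\{x_0\})\sqcup U\cong(\N\times2^\omega)\sqcup\N\cong\N\times(2^\omega\sqcup\{*\}),
\]
which has the required form. \qed

\end{document}
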